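\documentclass{amsart}
\usepackage{amsmath,amssymb,anysize,hyperref}

\newcommand{\seed}{\Sigma}
\newcommand{\var}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mut}{\mathrm{mut}}
\newcommand{\dil}{\mathrm{Dil}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ini}{in}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Mysterious points along reddening sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
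A point of a cluster variety is deep if no cluster torus contains it, and mysterious if moreover no nontrivial cluster dilation fixes it. We show that, if a quiver has a reddening sequence, then the smallest nonzero number of arrows between a given vertex and a neighbor, taken over the entire mutation class, already occurs along that sequence. It follows that one reddening sequence determines all codimension $2$ components of the deep locus of a locally acyclic cluster variety of full rank, and tells which of them are mysterious. This applies to every Banff quiver. We also show that Fock--Goncharov moduli spaces of $\mathrm{SL}_N$-local systems can have mysterious points for every $N\geq 3$, in contrast with $N=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a cluster algebra over $\C$ with its frozen variables inverted, and let $\var=\Spec(A)$. Each seed $\seed$ determines an open torus $T(\seed)\subseteq\var$, the locus where none of its variables vanish. A point lying in none of these tori is called \emph{deep}. One seed is enough to show that a point is not deep. To show that it is deep, one has to rule out all seeds, and there are usually infinitely many.

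One way of doing so uses the group $\dil(\var)$ of automorphisms that rescale every cluster variable. It acts freely on each cluster torus, so points with a nontrivial stabilizer are deep. The remaining deep points are called \emph{mysterious}. Castronovo, Gorsky, Simental and Speyer \cite[Conjecture 1.1]{CGSS} conjectured that locally acyclic cluster varieties have none. Deep loci have been determined in a number of families, including the following.
\begin{enumerate}
\item Finite type \cite{CGSS,Tyler}, and the top positroid cell of $\mathrm{Gr}(3,n)$ \cite{CGSS}.
\item Rank $2$ \cite{BM}.
\item Unpunctured surfaces \cite{BM} and locally acyclic surfaces \cite{Tyler}; see also \cite{Beyer}.
\item Trees \cite{NS}.
\end{enumerate}

Neville and Simental \cite{NS} disproved the conjecture. Their mysterious points come from a vertex that is joined to every other vertex by at least two arrows in \emph{every} quiver of the mutation class \cite[Proposition 4.4]{NS}. This is again an infinite condition, and they verify it for quivers whose mutation class is explicitly understood, such as the keys of Ervin \cite{Ervin} and the abundant quivers studied by Warkentin \cite{Warkentin}. They ask for conditions that govern the existence of mysterious points. In this paper we give a finite, necessary and sufficient condition in codimension $2$, with no description of the mutation class required.

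Our quivers have labeled vertices. The \emph{multiplicities at} a vertex $v$ are the nonzero numbers $|b_{vj}|$, with $j$ mutable. Let $\mult(v)$ be the smallest multiplicity at $v$ in any quiver of the mutation class, or $\infty$ if there is none. We call $v$ \emph{heavy} if $\mult(v)\geq2$, that is, if no sequence of mutations produces a simple arrow at $v$. Our first main result is about quivers alone.

\begin{theorem}\label{thm:mult-intro}
Let $Q=Q_0,Q_1,\dots,Q_L$ be the quivers met along any reddening sequence of $Q$. For every vertex $v$, the number $\mult(v)$ is the smallest multiplicity at $v$ in $Q_0,\dots,Q_L$.
\end{theorem}

\begin{remark}
Fomin has asked how to decide whether a mutation class contains a quiver with exactly $k$ arrows between two vertices; see \cite{Soukup}, where hardness results are proved. Theorem \ref{thm:mult-intro} solves the case $k=1$ for quivers with a reddening sequence: a simple arrow occurs in the mutation class if and only if it occurs in one of $Q_0,\dots,Q_L$.
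\end{remark}

Given a seed and a mutable vertex $v$, let $x_v'$ be the variable obtained by mutating at $v$, and set
\[
Z_v:=\{p\in\var\mid x_v(p)=x'_v(p)=0,\ \ x_j(p)\neq0\text{ for all }j\neq v\}.
\]

\begin{theorem}\label{thm:deep-intro}
Assume that the mutable part of the quiver has a reddening sequence, and let $V$ be the set of vertices that meet no simple arrow along it.
\begin{enumerate}
\item If $v\in V$, every point of $Z_v$ is deep. These points are mysterious if and only if the multiplicities at $v$ have greatest common divisor $1$.
\item If the seed has full rank and $v\notin V$, a dense open subset of $Z_v$ is covered by cluster tori.
\item If $A$ is locally acyclic of full rank, the deep locus has codimension at least $2$. Its components of codimension $2$ are exactly the closures of the components of the $Z_v$ with $v\in V$. If $V$ contains every mutable vertex, their union is the whole deep locus.
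\end{enumerate}
\end{theorem}

Banff quivers are locally acyclic \cite{Muller} and have reddening sequences \cite{BuM}, so all three parts apply to them once frozen variables are chosen to give full rank. An acyclic quiver has a reddening sequence that only mutates at sources and changes no multiplicity. Part (1) thus contains \cite[Theorem 1.3]{NS}, as well as the deep points found there for keys and abundant acyclic quivers.

\begin{example}
Take the oriented triangle $2\to3\to4\to2$ with simple arrows, and add two arrows $1\to2$ and three arrows $1\to3$. This quiver is Banff and has full rank. Since $1$ and $4$ are not adjacent, \cite[Proposition 4.4]{NS} does not apply. By Corollary \ref{cor:sink} below, $\mult(1)=2$, so $V=\{1\}$. The deep locus therefore has exactly one component of codimension $2$. It is the closure of
\[
Z_1=\{x_1=x_1'=0,\ \ x_2^2x_3^3=-1,\ \ x_4\neq0\},
\]
and all points of $Z_1$ are mysterious.
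\end{example}

We now describe the idea of the proof. The order of vanishing along $Z_v$ is a valuation $\nu$, and mutation at a vertex $k$ preserves the form of $\nu$ unless $k$ is joined to $v$ by a simple arrow. If a reddening sequence meets no such arrow, then the Donaldson--Thomas transformation that it defines preserves $\nu$. This transformation commutes with all mutations, so the same property passes to neighboring seeds. In any seed, however, the terms of lowest order of the Donaldson--Thomas transformation record the quiver, and a simple arrow at $v$ would make it move $\nu$. We conclude by induction on the distance from the initial seed.

The same pattern of argument lets us lift seeds to covering spaces, and this produces mysterious points in a classical family. Let $S$ be a compact connected oriented surface with marked points on its nonempty boundary. Let $\var_{N,S}$ be the cluster variety of decorated $\mathrm{SL}_N$-local systems on $S$ introduced by Fock and Goncharov \cite{FG}. Each point $p$ has an underlying framed $\mathrm{PGL}_N$-local system $\bar p$.

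\begin{theorem}\label{thm:FG-intro}
Assume that each boundary component of $S$ has sufficiently many marked points.
\begin{enumerate}
\item If the pullback of $\bar p$ to some finite connected cover of $S$ has a nontrivial automorphism, then $p$ is deep.
\item If $N\geq3$, the genus of $S$ is at least $2$, and each boundary component has an even number of marked points, then $\var_{N,S}$ has mysterious points.
\end{enumerate}
\end{theorem}

For $N=2$ there are no mysterious points, by a theorem of Tyler \cite{Tyler}. Part (1) is an analogue in higher rank of the nondegeneracy condition of Allegretti and Bridgeland \cite{AB}.

\begin{remark}
We do not describe the whole deep locus in general. Components of codimension greater than $2$ are not classified here, and we do not prove a converse to Theorem \ref{thm:FG-intro}(1).
\end{remark}

Section \ref{sec:prelim} fixes notation and computes the terms of lowest order of the Donaldson--Thomas transformation. Theorem \ref{thm:mult-intro} is proved in Section \ref{sec:mult}, Theorem \ref{thm:deep-intro} in Section \ref{sec:deep}, and Theorem \ref{thm:FG-intro} in Section \ref{sec:FG}.

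\section{Cluster varieties}\label{sec:prelim}

\subsection{Cluster algebras} Let $Q$ be an ice quiver with mutable vertices $1,\dots,n$ and frozen vertices $n+1,\dots,n+m$. Its extended exchange matrix $\widetilde B=(b_{ij})$ has size $(n+m)\times n$, where $b_{ij}$ is the signed number of arrows $i\to j$. We write $B$ for its top square block and $Q^{\mut}$ for the mutable part of $Q$. A seed has \emph{full rank} if $\widetilde B$ has rank $n$, a property preserved by mutation. Put $[a]_+=\max(a,0)$. The exchange relation at $k$ reads
\begin{equation}\label{eq:exchange}
x_kx_k'=(1+\hat y_k)\prod_{i}x_i^{[-b_{ik}]_+},\qquad\text{where }\ \hat y_k=\prod_i x_i^{b_{ik}}.
\end{equation}
The group $\dil(\var)$ consists of the rescalings $x_i\mapsto t_ix_i$ of a given seed that fix every $\hat y_k$ \cite[Lemma 2.3]{GSV}. The algebra $A$ is \emph{locally acyclic} if $\var$ is covered by finitely many open subsets, each obtained by inverting some variables of a seed and equal to the cluster variety of the acyclic seed in which those variables are frozen \cite{Muller}.

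A \emph{$Y$-seed} is a pair $(y,B)$, where $y=(y_1,\dots,y_n)$ freely generates a field $K$ of rational functions over $\C$. Its mutation at $k$ is $(y',\mu_kB)$, with
\begin{equation}\label{eq:y}
y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}\quad(j\neq k).
\end{equation}
The elements $\hat y_j$ of a seed mutate by the same rule \cite[Proposition 3.9]{FZ4}.

\subsection{Reddening sequences} Suppose that $\seed'=(y',B')$ is obtained from $\seed=(y,B)$ by a sequence of mutations. Attached to this sequence are an integer matrix $C=(c_{ij})$, a matrix $G$ whose columns are the $g$-vectors $\mathbf g_j$, and polynomials $F_j$ in $n$ variables \cite{FZ4}. We use the following facts, where $e_1,\dots,e_n$ is the standard basis.
\begin{enumerate}
\item[(C1)] Each $F_j$ has constant term $1$, no column of $C$ has entries of both signs, and $C^TG=I$ \cite{DWZ,NZ}.
\item[(C2)] $y_j'=\prod_iy_i^{c_{ij}}\prod_iF_i(y)^{b'_{ij}}$ \cite[Proposition 3.13]{FZ4}.
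\item[(C3)] Mutating $\seed'$ at $k$ replaces $F_k$ by
\[
F_k^{-1}\Big(\prod_iy_i^{[c_{ik}]_+}F_i^{[b'_{ik}]_+}+\prod_iy_i^{[-c_{ik}]_+}F_i^{[-b'_{ik}]_+}\Big).
\]
If column $k$ of $C$ is nonpositive, it replaces $\mathbf g_k$ by $-\mathbf g_k+\sum_i[b'_{ik}]_+\mathbf g_i$ \cite[Propositions 5.1 and 6.6]{FZ4}.
\item[(C4)] Replace the initial seed $\seed$ by $\mu_k\seed=(z,\mu_kB)$. A variable with $g$-vector $(g_1,\dots,g_n)$ and polynomial $F$ then has $g$-vector $g^*$ and polynomial $F^*$, where
\begin{gather*}
g_k^*=-g_k,\qquad g_j^*=g_j+[b_{jk}]_+g_k-b_{jk}\min(g_k,0)\quad (j\neq k),\\
(1+y_k)^{\min(g_k,0)}F(y)=(1+z_k)^{\min(-g_k,0)}F^*(z);
\end{gather*}
see \cite[Proposition 2.4 and Section 9]{DWZ}.
\end{enumerate}

The sequence is \emph{reddening} if $C$ has no positive entry. In that case $-C$ is a permutation matrix, and $B'$ is $B$ relabeled by the same permutation \cite[Proposition 2.10]{BDP}. After relabeling $\seed'$ we thus get a $Y$-seed
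\[
\seed[1]=(y[1],B)\qquad\text{with }C=G=-I,
\]
which we call a \emph{shift} of $\seed$. The map $y_j\mapsto y_j[1]$ is the Donaldson--Thomas transformation. We call the polynomials $F_j$ of $\seed[1]$ the \emph{shift polynomials} of $\seed$. By (C2),
\begin{equation}\label{eq:DT}
y_j[1]=y_j^{-1}\prod_iF_i(y)^{b_{ij}}.
\end{equation}

The first assertion of the next lemma is well known; see \cite{MullerMGS,GS}.

\begin{lemma}\label{lem:shift}
The seed $\mu_k(\seed[1])$ is a shift of $\mu_k\seed=(y',B')$. Its shift polynomials $F_j'$ satisfy $F_j'(y')=F_j(y)$ for $j\neq k$, and
\begin{equation}\label{eq:Fk}
F_k(y)F'_k(y')=(1+y_k^{-1})\Big(\prod_iF_i(y)^{[b_{ik}]_+}+y_k\prod_iF_i(y)^{[-b_{ik}]_+}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By (C3), the $g$-vectors of $\mu_k(\seed[1])$ with respect to $\seed$ are $-e_j$ for $j\neq k$, and $e_k-\sum_i[b_{ik}]_+e_i$. By (C4) they become $-e_j$ and $-e_k$ with respect to $\mu_k\seed$. The formulas for the $F_j'$ follow in the same way from (C3) and (C4).
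\end{proof}

Having chosen a shift of the initial seed, we always define the shifts of the other seeds by this lemma.

\subsection{Terms of lowest order} Fix $k$. Every polynomial in $y$ is uniquely a sum of terms $y^cf(y_k)$, where $c=(c_j)_{j\neq k}$ is a vector of nonnegative integers. We call these terms its \emph{components} and write $\beta(c)=\sum_{j}b_{kj}c_j$.

\begin{lemma}\label{lem:low}
Let $F_l=\sum_cy^cf_{l,c}(y_k)$ be the shift polynomials, and let $l,j\neq k$. Then $f_{l,c}$ is divisible by $(1+y_k)^{[-\beta(c)]_+}$, and
\[
f_{l,0}=1,\qquad f_{l,e_j}=\delta_{lj}\,(1+y_k)^{[-b_{kj}]_+}.
\]
Moreover, for every $l$,
\begin{equation}\label{eq:quadratic}
F_l=1+y_l+\sum_i[-b_{il}]_+\,y_ly_i+(\text{terms of degree at least }3).
\end{equation}
\end{lemma}

\begin{proof}
Let $y'$ be as in \eqref{eq:y}. By (C4), $F_l(y)$ is a polynomial in $y'$ for $l\neq k$, and so is $F_k(y)/(1+y_k)$. For $l\neq k$, the coefficient of $(y')^c$ in $F_l(y)$ is
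\[
y_k^{-\sum_j[b_{kj}]_+c_j}\,(1+y_k)^{\beta(c)}f_{l,c}(y_k),
\]
and this must be a polynomial in $y_k^{-1}$. Hence $(1+y_k)^{\beta(c)}f_{l,c}$ is a polynomial of degree at most $\sum_j[b_{kj}]_+c_j$. This gives the divisibility. For $c=0$ it shows that $f_{l,0}$ is constant, hence equal to $1$ by (C1). The same argument applied to $F_k/(1+y_k)$ gives $f_{k,0}=1+y_k$.

As $k$ was arbitrary, the coefficient of $y_j$ in $F_l$ is $\delta_{lj}$, and no $y_j^2$ occurs. For $c=e_j$, the degree bound shows that $f_{l,e_j}$ is a constant multiple of $(1+y_k)^{[-b_{kj}]_+}$, and we have just found the constant. Finally, a product $y_jy_k$ with $j\neq k$ can be labeled so that $k\neq l$. Its coefficient in $F_l$ is then read from $f_{l,e_j}$, which proves \eqref{eq:quadratic}.
\end{proof}

\section{Multiplicities along a reddening sequence}\label{sec:mult}

In this section quivers have no frozen vertices, and the vertex $v$ is fixed.

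\subsection{Statement of the theorem} Let $\seed=(y,B)$ be a $Y$-seed. Put $s=1+y_v$, so that $K$ is freely generated by $s$ and the $y_j$ with $j\neq v$. Give these generators the weights
\[
\nu_\seed(s)=2,\qquad \nu_\seed(y_j)=b_{vj}\quad(j\neq v).
\]
For a nonzero polynomial in these generators, let $\nu_\seed$ be the smallest weight of its monomials. This extends to a valuation of $K$. We write $\ini(f)$ for the initial form of $f\in K^\times$, a rational function in $\bar s=\ini(s)$ and the $\bar y_j=\ini(y_j)$. Note that $\nu_\seed(y_v)=0$ and $\ini(y_v)=-1$.

\begin{definition}
Let $r\geq2$. A $Y$-seed $\seed$ with shift $\seed[1]$ is \emph{$r$-tangent} if
\[
\nu_{\seed[1]}=\nu_\seed\qquad\text{and}\qquad\nu_\seed\big(y_v\,y_v[1]-1\big)\geq r.
\]
\end{definition}

\begin{theorem}\label{thm:mult}
Let $Q=Q_0,\dots,Q_L$ be the quivers along a reddening sequence starting at $\seed$, and let $r\geq2$. The following are equivalent.
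\begin{enumerate}
\item[(a)] $\mult(v)\geq r$.
\item[(b)] All multiplicities at $v$ in $Q_0,\dots,Q_L$ are at least $r$.
\item[(c)] $\seed$ is $r$-tangent.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:mult-intro} is the equivalence of (a) and (b), taken for all $r$. Condition (c) adds that, for heavy $v$, we have $\mult(v)=\nu_\seed(y_vy_v[1]-1)$ in every seed.

\subsection{Two lemmas} The first lemma does not need a reddening sequence.

\begin{lemma}\label{lem:step}
Let $\seed'=(y',B')=\mu_k\seed$ and $\nu=\nu_\seed$.
\begin{enumerate}
\item If $k\neq v$, then $y_v'=y_v$ when $b_{vk}=0$, and $\nu(y_v'-y_v)=|b_{vk}|$ otherwise.
\item If $|b_{vk}|\neq1$, in particular if $k=v$, then $\nu_{\seed'}=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s'=1+y_v'$. For (2) it suffices to check that $\nu(s')=2$, that $\nu(y_j')=b'_{vj}$ for $j\neq v$, and that the initial forms of these $n$ elements generate the field $\C(\bar s,\bar y_j)$. The initial forms are then algebraically independent, so the terms of smallest weight in a polynomial in $s'$ and the $y_j'$ cannot cancel. We treat three cases.

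\smallskip
{\bf Case 1. $k=v$.} Here $s'=s/y_v$, so $\ini(s')=-\bar s$. By \eqref{eq:y}, $\ini(y_j')=\pm\bar y_j\bar s^{-b_{vj}}$, which has weight $-b_{vj}=b'_{vj}$.

\smallskip
{\bf Case 2. $k\neq v$ and $b_{vk}=0$.} Then $y_v'=y_v$ and $b'_{vj}=b_{vj}$ for all $j$. Both $y_k$ and $1+y_k$ have valuation $0$, and the $\ini(y_j')$ are obtained from the $\bar y_j$ by the birational transformation \eqref{eq:y}.

\smallskip
{\bf Case 3. $b:=b_{vk}\neq0$.} Let $\varepsilon$ be the sign of $b$ and put $u=y_k^\varepsilon$, so that $\nu(u)=|b|$. We may rewrite \eqref{eq:y} as
\[
y_j'=y_j\,y_k^{[\varepsilon b_{kj}]_+}(1+u)^{-b_{kj}}\qquad(j\neq k).
\]
For $j\neq v,k$ the initial form is $\bar y_j\bar y_k^{[\varepsilon b_{kj}]_+}$, of weight $b_{vj}+b[\varepsilon b_{kj}]_+=b'_{vj}$. Also $\ini(y_k')=\bar y_k^{-1}$ has weight $b'_{vk}$. For $j=v$ we get $y_v'=y_v(1+u)^{b}$. Thus $y_v'-y_v$ has valuation $|b|$ and initial form $-b\bar y_k^\varepsilon$, which completes the proof of (1). Finally $s'=s+(y_v'-y_v)$, so $\ini(s')=\bar s$ if $|b|>2$, and $\ini(s')=\bar s-b\bar y_k^{\varepsilon}$ if $|b|=2$.
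\end{proof}

Now assume that $\seed$ has a shift. By \eqref{eq:DT},
\begin{equation}\label{eq:PN}
y_v\,y_v[1]=\frac{P}{R},\qquad\text{where }\ P=\prod_{l}F_l^{[b_{lv}]_+},\quad R=\prod_{l}F_l^{[-b_{lv}]_+}.
\end{equation}
The polynomial $F_v$ does not occur in $P$ or $R$. We decompose polynomials into components as in Lemma \ref{lem:low}, with $k=v$. By the definition of $\nu_\seed$, the valuation of a polynomial is the smallest valuation of its components.

\begin{lemma}\label{lem:local}
We have $\nu_\seed(F_l)=0$ for $l\neq v$. Moreover, $\nu_\seed(y_v\,y_v[1]-1)\leq|b_{vj}|$ for every $j$ with $b_{vj}\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:low}, the component of $F_l$ indexed by $c$ has valuation at least $\beta(c)+2[-\beta(c)]_+=|\beta(c)|$, and the component indexed by $0$ is $1$. Hence $\nu_\seed(F_l)=0$. In particular $\nu_\seed(R)=0$, so the valuation to be bounded is that of $P-R$. Again by Lemma \ref{lem:low}, the component of $P-R$ indexed by $e_j$ is
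\[
b_{jv}\,y_j\,(1+y_v)^{[-b_{vj}]_+}.
\]
If $b_{vj}\neq0$, it is nonzero and has valuation $b_{vj}+2[-b_{vj}]_+=|b_{vj}|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mult}} Clearly (a) implies (b).

\smallskip
{\bf (b) implies (c).} Write $\nu=\nu_\seed$, and let $z$ be the $v$-th variable of the last $Y$-seed of the sequence. By Lemma \ref{lem:step}(2), every $Y$-seed along the sequence has valuation $\nu$. Mutation at $v$ inverts the $v$-th variable. By Lemma \ref{lem:step}(1), any other mutation changes it by an element of valuation at least $r$. Therefore
\begin{equation}\label{eq:z}
\nu(z-y_v^{\eta})\geq r\qquad\text{for some }\eta\in\{1,-1\}.
\end{equation}

The last seed is a relabeling of $\seed[1]$, so $z=y_w[1]$ for some $w$. We claim that $w=v$. For a nonzero polynomial $f$, let $\lambda(f)$ be the lexicographically smallest vector $c$ such that $\bar y^c$, times some power of $\bar s$, occurs in $\ini(f)$. This is additive on products, so it extends to a homomorphism $K^\times\to\Z^{n-1}$. We have $\lambda(z)=0$ because $\ini(z)=-1$. For $l\neq v$ we have $\lambda(F_l)=0$, because the component $1$ contributes to $\ini(F_l)$. If $w\neq v$, then \eqref{eq:DT} gives
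\[
0=\lambda(z)=-e_w+b_{vw}\lambda(F_v).
\]
This forces $|b_{vw}|=1$, contradicting (b) for $Q_0$. So $w=v$. The relabeling therefore fixes $v$, and $\nu_{\seed[1]}=\nu$.

If $\eta=-1$, then \eqref{eq:z} says that $\nu(y_vy_v[1]-1)\geq r$. If $\eta=1$, then \eqref{eq:PN} and \eqref{eq:z} give $\nu(P-y_v^2R)\geq r$. The component of $P-y_v^2R$ indexed by $0$ is $1-y_v^2$, which has valuation $2$. So $r=2$, and then $\nu(P-R)\geq2$ as well. In both cases $\seed$ is $r$-tangent.

\smallskip
{\bf (c) implies (a).} By Lemma \ref{lem:local}, all multiplicities at $v$ in an $r$-tangent seed are at least $r$. It thus suffices to show that, if $\seed$ is $r$-tangent, so is $\seed'=\mu_k\seed$ for every $k$.

The seeds $\seed$ and $\seed[1]$ have the same exchange matrix, and $|b_{vk}|\neq1$. So Lemma \ref{lem:step} applies to both. Since $\seed'[1]=\mu_k(\seed[1])$, it gives
\[
\nu_{\seed'}=\nu_\seed=\nu_{\seed[1]}=\nu_{\seed'[1]}.
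\]
If $k=v$, the product $y_vy_v[1]$ is replaced by its inverse. If $k\neq v$, each of its two factors has valuation $0$ and changes by an element of valuation at least $r$. In either case the new product differs from $1$ by an element of valuation at least $r$. Hence $\seed'$ is $r$-tangent. \hfill$\square$

\begin{corollary}\label{cor:sink}
If $Q$ has a reddening sequence and $v$ is a sink or a source of $Q$, then $\mult(v)$ is the smallest multiplicity at $v$ in $Q$ itself.
\end{corollary}

\begin{proof}
The full subquiver $Q-v$ has a reddening sequence $\mathbf k$ \cite{MullerMGS}. Since $Q$ is a triangular extension, one of the concatenations $(v,\mathbf k)$ and $(\mathbf k,v)$ is reddening for $Q$ \cite{CaoLi,BuM}. Mutation at $v$ changes no multiplicity at $v$, and when $\mathbf k$ begins, the row $b=(b_{vj})_{j\neq v}$ has constant sign.

Suppose that $b\geq0$. By the sign property in (C1), an initial part of $\mathbf k$ turns this row into $bC$, where $C$ is the corresponding matrix for $Q-v$. Each nonzero entry of $bC$ is, up to sign, a sum of entries of $b$. So no smaller multiplicity appears. If $b\leq0$, apply this to the opposite quiver. The result now follows from Theorem \ref{thm:mult-intro}.
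\end{proof}

\begin{example}
In general the initial quiver is not enough. In the oriented triangle $v\to j\to l\to v$ with $2$, $2$ and $3$ arrows, the multiplicities at $v$ are $2$ and $3$. Mutation at $j$ produces a simple arrow $v\to l$, and a further mutation at $l$ gives an acyclic quiver. So this triangle has reddening sequences, and each of them meets a simple arrow at $v$.
\end{example}

\section{Deep points in codimension two}\label{sec:deep}

We now allow frozen vertices. By Theorem \ref{thm:mult-intro}, the set $V$ of Theorem \ref{thm:deep-intro} is the set of heavy vertices. We prove the three assertions with $V$ defined in this second way, and no further use of the reddening sequence is needed.

\subsection{The order of vanishing along $Z_v$} Fix a seed $\seed$ and a mutable vertex $v$. Let $\Lambda$ be the ring of Laurent polynomials in the $x_j$ with $j\neq v$. By the Laurent phenomenon for $\seed$ and $\mu_v\seed$, together with \cite[Lemma 4.1]{BFZ}, inverting these variables in $A$ gives $\Lambda[x_v,x_v']$. So the open subset of $\var$ where they do not vanish is the hypersurface \eqref{eq:exchange}, with $k=v$, in $\C^2\times\Spec(\Lambda)$. Inside it, $Z_v$ is the subvariety $\{\hat y_v=-1\}$ of the torus $\Spec(\Lambda)$.

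Assume that $\seed$ has full rank. Then $\hat y_v$ is a nontrivial character, the hypersurface is smooth, and each irreducible component $Z$ of $Z_v$ is a coset of a subtorus. It has codimension $2$ in $\var$ and is locally cut out by $x_v$ and $x_v'$. Let $\omega$ be the order of vanishing along $Z$. This is a valuation of the function field of $\var$, with initial forms in $\C(Z)(\bar x_v,\bar x_v')$. The $\hat y_j$ are algebraically independent, so they form a $Y$-seed.

\begin{lemma}\label{lem:restrict}
The restriction of $\omega$ to $\C(\hat y_1,\dots,\hat y_n)$ is $\nu_\seed$.
\end{lemma}

\begin{proof}
By \eqref{eq:exchange}, $1+\hat y_v$ is $x_vx_v'$ times a unit of $\Lambda$. For $j\neq v$, the element $\hat y_j$ is $x_v^{b_{vj}}$ times a unit of $\Lambda$. So the weights agree, and it remains to see that the initial forms are algebraically independent.

The initial forms of the $\hat y_j$ with $j\neq v$ are the restrictions of these monomials to $\C^\times\times Z$, where $x_v$ is the coordinate on $\C^\times$. A Laurent monomial is constant there only if its exponent is a rational multiple of column $v$ of $\widetilde B$. By full rank, the restrictions are multiplicatively independent modulo constants, hence algebraically independent. Only the initial form of $1+\hat y_v$ involves $\bar x_v'$.
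\end{proof}

The next proposition turns \cite[Proposition 4.4]{NS} into an equivalence. The two mutations that end its proof are those used for trees in \cite[Section 3]{NS}.

\begin{proposition}\label{prop:track}
If $v$ is heavy, then in every seed the variable at $v$ has $\omega=1$ and all other variables have $\omega=0$. If $v$ is not heavy, then there is a seed all of whose variables have $\omega=0$.
\end{proposition}

\begin{proof}
Call a seed \emph{adapted} if $\omega(x_v)=1$, if $\omega(x_j)=0$ for $j\neq v$, and if $\omega$ restricts to the valuation $\nu$ of that seed. The initial seed is adapted by Lemma \ref{lem:restrict}. We mutate an adapted seed at $k$ and apply $\omega$ to \eqref{eq:exchange}. For $k=v$ we get $\omega(x_v')=2-1=1$. For $k\neq v$ we have $\omega(1+\hat y_k)=\min(b_{vk},0)$, so
\[
\omega(x_k')=\min(b_{vk},0)+[-b_{vk}]_+=0.
\]
By Lemma \ref{lem:step}(2), the new seed is adapted unless $|b_{vk}|=1$. If $v$ is heavy, all seeds are therefore adapted.

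If $v$ is not heavy, follow a shortest sequence of mutations to a seed with $|b_{vk}|=1$ for some $k$. This seed is adapted. Mutate it at $k$. As above, $\omega(x_k')=0$, and Lemma \ref{lem:step}(1) gives $\omega(1+\hat y_v')=1$ in the new seed. Now mutate at $v$. By \eqref{eq:exchange}, the new variable has $\omega=1-1=0$, and so do all the others.
\end{proof}

\subsection{Proof of Theorem \ref{thm:deep-intro}} An element of $A$ vanishes identically on $Z$ exactly when $\omega$ is positive on it. So Proposition \ref{prop:track} proves (2), and it proves the first assertion of (1) for seeds of full rank.

For an arbitrary seed, add $n$ frozen rows forming an identity matrix. Setting the new frozen variables equal to $1$ sends the cluster variables of the enlarged seed to those of the original one. It also identifies $Z_v$ with a subset of the corresponding locus for the enlarged seed. Hence, if $v$ is heavy, the variable at $v$ of every seed vanishes on $Z_v$.

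A dilation $(t_i)$ fixes a point of $Z_v$ if and only if $t_j=1$ for all $j\neq v$. Such a tuple is a dilation if and only if $t_v^{b_{vk}}=1$ for all mutable $k$. So the stabilizer is trivial exactly when these $b_{vk}$ have greatest common divisor $1$. This completes (1).

\smallskip
For (3), let $p$ be a deep point, not necessarily closed. It lies in the cluster variety of an acyclic seed obtained by freezing vertices in some seed $\seed'$. Let $I$ be the set of vertices whose variables in $\seed'$ vanish at $p$. No two vertices of $I$ are adjacent \cite[Corollary 5.4]{Muller}. By \cite[Corollary 1.21]{BFZ}, the open subset $U$ where the other variables do not vanish has as coordinates those variables together with $x_i,x_i'$ for $i\in I$. The only relations are the exchange relations at $I$.

If $x_i'$ does not vanish at $p$, mutate at $i$ and remove $i$ from $I$. This does not affect the other exchange relations at $I$. So we may assume that $x_i$ and $x_i'$ vanish at $p$ for all $i\in I$. As $p$ is deep, $I$ is nonempty. By full rank, the characters $\hat y_i$ with $i\in I$ are independent. Hence the locus $\{x_i=x_i'=0\text{ for all }i\in I\}$ has pure codimension $2|I|$ in $U$.

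Let $p$ be the generic point of a component $D$ of the deep locus. We obtain $\operatorname{codim}D\geq2|I|\geq2$. If equality holds, then $I=\{v\}$, and $D$ is the closure of a component $Z$ of the locus $Z_v$ for $\seed'$. Since $Z$ is deep, $v$ is heavy by Proposition \ref{prop:track}. The same proposition shows that, in the initial seed, $x_v$ and $x_v'$ vanish on $Z$ while the other variables do not vanish identically. So $D$ is the closure of a component of $Z_v$ for the initial seed. Conversely, such a closure is deep and of codimension $2$ for heavy $v$, so it is a component of the deep locus.

Finally, assume that every mutable vertex is heavy. Let $p$ be any deep point, and take $v\in I$. Every component of $W=\{x_v=x_v'=0\}\subseteq U$ has codimension at most $2$. For $\{v\}\subseteq J\subseteq I$, the subset of $W$ on which exactly the $x_i$ with $i\in J$ vanish has codimension $|J|+1$. So the subset with $J=\{v\}$, which is the locus $Z_v$ for $\seed'$, is dense in $W$. Thus $p$ lies in one of the components of codimension $2$ found above. \hfill$\square$

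\section{Mysterious points in moduli of local systems}\label{sec:FG}

\subsection{Coverings} We first recall the notion of unfolding; see \cite{FST}. Let $Q$ and $Q^\sharp$ be quivers without frozen vertices, and partition the vertices of $Q^\sharp$ into nonempty fibers $E_i$ indexed by the vertices of $Q$. We call this a \emph{covering} if
\begin{equation}\label{eq:cover}
\sum_{\alpha\in E_i}b^\sharp_{\alpha\gamma}=b_{ij}\qquad\text{for all }i,j\text{ and all }\gamma\in E_j.
\end{equation}
The covering is \emph{coherent} if none of these sums has terms of both signs.

In a coherent covering there are no arrows inside a fiber, so the mutations at the vertices of $E_k$ commute. Let $\mu_k^\sharp$ be their product. Summing the matrix mutation rule over a fiber shows that $\mu_k^\sharp Q^\sharp$ is a covering of $\mu_kQ$, though perhaps not a coherent one. Let $\varphi$ be the substitution $y^\sharp_\gamma\mapsto y_j$ for $\gamma\in E_j$. By \eqref{eq:y}, it sends the mutated $Y$-variables of $Q^\sharp$ to those of $Q$. We say that a mutation sequence of $Q$ \emph{lifts} if the covering is coherent before each of its steps.

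\begin{lemma}\label{lem:lift}
If one reddening sequence of $Q$ lifts, then every mutation sequence of $Q$ lifts.
\end{lemma}

\begin{proof}
Attach principal coefficients to both quivers. By (C1), the sums \eqref{eq:cover} over the frozen fibers never have terms of both signs. So, along a sequence that lifts, $C$ is obtained from $C^\sharp$ by summing over fibers, and (C3) shows that $\varphi$ sends $F$-polynomials to $F$-polynomials. It follows that the lift of the given sequence is reddening, and that the shift polynomials satisfy
\begin{equation}\label{eq:spec}
\varphi(F^\sharp_\gamma)=F_j\qquad\text{for all }\gamma\in E_j.
\end{equation}

Now take any covering for which \eqref{eq:spec} holds. Comparing quadratic terms by means of \eqref{eq:quadratic} gives $\sum_{\alpha\in E_i}[-b^\sharp_{\alpha\gamma}]_+=[-b_{ij}]_+$ for all $i$. Together with \eqref{eq:cover}, this says that the covering is coherent. So $\mu_k^\sharp$ is defined for every $k$. Apply Lemma \ref{lem:shift} to $Q$ at $k$, and to $Q^\sharp$ at the vertices of $E_k$. By coherence, $\varphi$ sends the formulas for $Q^\sharp$ to those for $Q$. Thus \eqref{eq:spec} holds for the mutated covering, and we conclude by induction.
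\end{proof}

\subsection{The moduli spaces} A point $p$ of $\var_{N,S}$ is a twisted $\mathrm{SL}_N$-local system on $S$ with a decorated flag at each marked point, such that the flags at consecutive marked points are in generic position. Forgetting the decorations and passing to $\mathrm{PGL}_N$ gives $\bar p$. We use the following results.
\begin{enumerate}
\item[(M1)] Each triangulation $\tau$ of $S$ gives a seed. Its quiver $Q_\tau$ is glued from one copy of a fixed quiver for each triangle. Each of its variables is a function of the three decorated flags of a triangle, homogeneous in each of them. The $\hat y_j$ depend only on $\bar p$, and they determine a general $\bar p$ up to isomorphism. A flip is realized by mutations at vertices in the interior of its quadrilateral \cite[Sections 9--10]{FG}.
\item[(M2)] If $S$ has at least two marked points, $\var_{N,S}$ is the affine cluster variety of this seed \cite[Theorem 1 and Section 3]{IOS}.
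\item[(M3)] Let $\rho$ rotate every boundary component by one marked point. One obtains a reddening sequence by performing any sequence of flips from $\tau$ to $\rho(\tau)$, followed by mutations at vertices in the interiors of the triangles. The latter realize the duality involution \cite[Theorem 1.3]{GS}.
\end{enumerate}

\begin{lemma}\label{lem:aut}
The stabilizer of $p$ in $\dil(\var_{N,S})$ is isomorphic to $\Aut(\bar p)$.
\end{lemma}

\begin{proof}
Let $H$ be the Cartan subgroup of $\mathrm{SL}_N$ and $\Gamma\subseteq H$ its center. Let $\mathcal G$ be the group of isomorphism classes of $\Gamma$-local systems on $S$, equipped with a trivialization of the induced $H$-torsor at each marked point. It acts on $\var_{N,S}$ by tensoring, and its orbits are the fibers of $p\mapsto\bar p$.

A generic pair of decorated flags has trivial stabilizer in $\mathrm{SL}_N$, so $p$ has no nontrivial automorphisms. Hence an element of $\mathcal G$ fixing $p$ induces a well-defined automorphism of $\bar p$. Conversely, the local lifts of an automorphism of $\bar p$ form a $\Gamma$-local system, and its action on the decorations gives the trivializations. These constructions are inverse, so $\Stab_{\mathcal G}(p)\cong\Aut(\bar p)$.

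A general triple of flags has trivial stabilizer in $\mathrm{PGL}_N$, so $\mathcal G$ acts faithfully. By (M1) it rescales the initial variables and fixes the $\hat y_j$, so $\mathcal G\subseteq\dil(\var_{N,S})$. Now let $t$ be a dilation and $q$ a general point of the initial torus. The points $q$ and $tq$ have the same coordinates $\hat y_j$, so $tq=gq$ for some $g\in\mathcal G$. Dilations act freely on this torus, and thus $t=g$.
\end{proof}

Let $S^\sharp\to S$ be a finite connected cover. A triangulation $\tau$ of $S$ lifts to a triangulation $\tau^\sharp$, and by (M1) the quiver $Q^{\mut}_{\tau^\sharp}$ is a covering of $Q_\tau^{\mut}$.

\begin{lemma}\label{lem:surface}
If each boundary component has sufficiently many marked points, then for a suitable $\tau$ every mutation sequence of $Q_\tau^{\mut}$ lifts.
\end{lemma}

\begin{proof}
Write $S$ as a disk with bands attached. With enough marked points, we can draw six disjoint arcs $a_1,\dots,a_6$ across each band, so that the endpoints of all these arcs are at least two steps apart along the boundary. Let $\tau$ contain all of them. The arcs $a_1,a_2,a_3,\rho(a_4),\rho(a_5),\rho(a_6)$ of all the bands are disjoint, so they belong to a triangulation $\tau'$.

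Two triangulations containing a given set of arcs are connected by flips that keep those arcs. So we may go from $\tau$ to $\tau'$ keeping $a_1,a_2,a_3$, and then to $\rho(\tau)$ keeping $\rho(a_4),\rho(a_5),\rho(a_6)$. Consider the resulting reddening sequence from (M3). At each step $S$ is tiled by triangles and at most one quadrilateral, three arcs across each band are sides of tiles, and the vertex being mutated lies in the interior of a tile.

Lift the tiling to $S^\sharp$. For the quiver of a triangulation, each arrow joins two vertices of a common tile. This property is preserved by mutation in the interior of a tile, so it holds for as long as the sequence lifts.

Suppose that the covering fails to be coherent at some step. Then some vertex $\gamma$ is adjacent to two distinct vertices $\alpha,\alpha'$ of one fiber. Join $\alpha$ to $\gamma$ and $\gamma$ to $\alpha'$ by paths through the interiors of tiles. Their union projects to a loop in $S$, which is not contractible because $\alpha\neq\alpha'$. But this loop meets the sides of the tiles in at most two points. It thus misses one of the three arcs across each band, and so it lies in a disk. This contradiction shows that the reddening sequence lifts. Now apply Lemma \ref{lem:lift}.
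\end{proof}

\subsection{Proof of Theorem \ref{thm:FG-intro}} Let $\iota\colon\var_{N,S}\to\var_{N,S^\sharp}$ be the pullback map. By Lemma \ref{lem:surface}, every seed $\seed$ of $\var_{N,S}$ has a lifted seed $\seed^\sharp$. We claim that, for $\gamma\in E_j$,
\[
\iota^*\hat y^\sharp_\gamma=\hat y_j\qquad\text{and}\qquad \iota^*x^\sharp_\gamma=x_j\cdot(\text{a Laurent monomial in the frozen variables}).
\]
For the seed of $\tau$ this holds by (M1), which also shows that frozen variables pull back to frozen variables. By coherence, the first identity is preserved by \eqref{eq:y} and the second by \eqref{eq:exchange}. This proves the claim.

It follows that $\iota(T(\seed))\subseteq T(\seed^\sharp)$. If $p$ is not deep, then $\iota(p)$ has trivial stabilizer. By Lemma \ref{lem:aut}, the pullback of $\bar p$ then has no nontrivial automorphism. This proves (1).

For (2), let $\mathsf a_i,\mathsf b_i$ and $\mathsf c_j$ be standard generators of $\pi_1(S)$, with $\prod_i[\mathsf a_i,\mathsf b_i]\prod_j\mathsf c_j=1$ and the $\mathsf c_j$ boundary loops. Send $\mathsf a_1$ and $\mathsf a_2$ to two generators of the group $S_N\subseteq\mathrm{PGL}_N$ of permutation matrices, and send all other generators to $1$. The resulting local system is trivial along each boundary component. At the marked points, place the standard flag and the opposite flag alternately, which is possible since their number is even. As $\pi_1(S)$ is free, this framed local system is $\bar p$ for some $p\in\var_{N,S}$.

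An automorphism of $\bar p$ fixes the standard and the opposite flag, so it is the class of a diagonal matrix $\mathrm{diag}(d_1,\dots,d_N)$. It also commutes in $\mathrm{PGL}_N$ with each transposition $(i\,j)$. Since $N\geq3$, this transposition fixes a third coordinate, and so $d_i=d_j$. Thus $\Aut(\bar p)$ is trivial, and $p$ has trivial stabilizer by Lemma \ref{lem:aut}.

On the cover corresponding to the kernel of $\pi_1(S)\to S_N$, the local system becomes trivial and all the flags are coordinate flags. The whole diagonal torus of $\mathrm{PGL}_N$ then acts by automorphisms. By (1), $p$ is deep, and hence mysterious. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AB} D.~Allegretti and T.~Bridgeland, \emph{The monodromy of meromorphic projective structures}, Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras III: upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005).

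\bibitem{Beyer} J.~Beyer, \emph{Deep points of cluster algebras II: punctured marked surfaces}, arXiv:2609.38068.

\bibitem{BM} J.~Beyer and G.~Muller, \emph{Deep points of cluster algebras}, arXiv:2403.15589.

\bibitem{BDP} T.~Br\"ustle, G.~Dupont and M.~P\'erotin, \emph{On maximal green sequences}, Int. Math. Res. Not. (2014).

\bibitem{BuM} E.~Bucher and J.~Machacek, \emph{Reddening sequences for Banff quivers and the class $\mathcal P$}, SIGMA \textbf{16} (2020).

\bibitem{CaoLi} P.~Cao and F.~Li, \emph{Uniform column sign-coherence and the existence of maximal green sequences}, J. Algebraic Combin. \textbf{50} (2019).

\bibitem{CGSS} M.~Castronovo, M.~Gorsky, J.~Simental and D.~Speyer, \emph{Cluster deep loci and mirror symmetry}, arXiv:2402.16970.

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010).

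\bibitem{Ervin} T.~Ervin, \emph{New hereditary and mutation-invariant properties arising from forks}, Electron. J. Combin. \textbf{31} (2024).

\bibitem{FST} A.~Felikson, M.~Shapiro and P.~Tumarkin, \emph{Cluster algebras of finite mutation type via unfoldings}, Int. Math. Res. Not. (2012).

\bibitem{FG} V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006).

\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003).

\bibitem{GS} A.~Goncharov and L.~Shen, \emph{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. \textbf{327} (2018).

\bibitem{IOS} T.~Ishibashi, H.~Oya and L.~Shen, \emph{$\mathcal A=\mathcal U$ for cluster algebras from moduli spaces of $G$-local systems}, Adv. Math. \textbf{431} (2023).

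\bibitem{Muller} G.~Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. \textbf{233} (2013).

\bibitem{MullerMGS} G.~Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. \textbf{23} (2016).

\bibitem{NZ} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012).

\bibitem{NS} S.~Neville and J.~Simental, \emph{Mysterious points in keys but not trees}, arXiv:2603.17890.

\bibitem{Soukup} D.~Soukup, \emph{Complexity of quiver mutation equivalence}, preprint (2023).

\bibitem{Tyler} M.~Tyler, \emph{Locally acyclic surface type and finite type cluster algebras have no mysterious points}, arXiv:2608.21272.

\bibitem{Warkentin} M.~Warkentin, \emph{Exchange graphs via quiver mutation}, Ph.D. thesis, Technische Universit\"at Chemnitz (2014).

\end{thebibliography}

\end{document}
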